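\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Dtot}{\mathbf{d}}
\newcommand{\dg}{\partial_{\frakg}}
\newcommand{\Lor}{\mathrm{Lor}}
\newcommand{\Proj}{\mathrm{Proj}}
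\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CS}{\mathrm{CS}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Homotopy momentum maps of covariant field theories]
{Homotopy momentum maps of\\ generally covariant field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D20; 58E30, 70S10, 83D05}
\keywords{homotopy momentum map, variational bicomplex, general covariance, Noether identities, projective structure, Chern-Simons gravity, Paneitz operator}

\begin{abstract}
We prove that every lagrangian field theory with generally covariant Euler-Lagrange form has an equivariant local homotopy momentum map, unique up to equivalence, provided that the fields determine a projective structure on spacetime, as a metric does. The lagrangian may have any order and need not be invariant. Without the proviso the statement is false in every dimension $n \geq 2$.
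\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

In a generally covariant field theory, Noether's theorem assigns a conserved current to every vector field on spacetime. This assignment respects brackets only up to exact terms. Blohmann showed that for the Hilbert-Einstein lagrangian $L$ these defects are coherent: the currents are the leading part of a morphism of $L_\infty$-algebras, called a homotopy momentum map \cite[Thm.~4.2]{Blo21}. His proof verifies that the primitive $L+\gamma$ of the premultisymplectic form $EL + \delta\gamma$ is invariant, where $EL$ is the Euler-Lagrange form and $\gamma$ the standard boundary form.

This raises three questions. Does the momentum map exist merely because the field equations are covariant? Covariant equations need not come from an invariant lagrangian, as Chern-Simons terms show, so an invariant primitive cannot be expected in general. How does the momentum map depend on the choice of lagrangian, boundary form, and Noether current? And are there covariant theories that have no homotopy momentum map at all? This paper answers these questions.

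\subsection{Content and main results}

The main result is Thm.~\ref{thm:Main}. Consider a theory in any dimension $n$ whose Euler-Lagrange form is invariant under spacetime vector fields, possibly combined with gauge transformations. Assume that the fields determine a projective structure, for instance because one of them is a metric, a coframe, or a linear connection. Then $EL$ extends to an invariant closed $(n+1)$-form $\omega$ with an equivariant local homotopy momentum map $\mu$. Both are given by finite recursions. Up to equivalence, the pair $(\omega,\mu)$ depends only on $EL$. The uniqueness is new even for general relativity.

Sec.~\ref{sec:Local} sets up local actions and the complex of local cochains. In Sec.~\ref{sec:Homotopy} we construct a homotopy for the horizontal differential of this complex from unparametrized geodesics (Prop.~\ref{prop:Homotopy}).

Sec.~\ref{sec:Main} contains the existence and uniqueness theorems. Thm.~\ref{thm:Criterion} needs no projective structure. It states that a closed $(n+1)$-form has a local homotopy momentum map if and only if it is invariant and satisfies the Noether identities, and that for diffeomorphism symmetries the second condition follows from the first. Moreover, every local choice of Noether current extends to a momentum map. Thm.~\ref{thm:Main} is deduced from this.

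In Sec.~\ref{sec:Limits} we show that two features of the main theorem cannot be removed. First, $\omega$ may need components of vertical degree greater than $2$. For gravitational Chern-Simons theory in dimensions $7, 11, 15, \ldots$, no form $EL + \delta\gamma$ has a homotopy momentum map and no invariant $\omega$ has an invariant primitive (Thm.~\ref{thm:CS}). Second, the projective structure can be neither dropped (Thm.~\ref{thm:ThirdOrder}) nor replaced by a conformal structure (Thm.~\ref{thm:Paneitz}). In particular, the four-dimensional theory of a conformal structure and a scalar field coupled by the Paneitz operator has no homotopy momentum map, although its lagrangian is invariant. We do not claim that a projective structure is necessary for each individual theory, and we leave open whether a conformal structure suffices in odd dimensions.

\subsection{Relation to previous work}

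Homotopy momentum maps were introduced in \cite{CFRZ16}, building on \cite{Rog12}. They were identified with the primitives of a cocycle in \cite{FLZ15,RW15}. Our complex is the local part of the one used there, and our notion of equivalence is that of \cite[Sec.~7.2]{FLZ15}.

In field theory, the closest results are those of Blohmann \cite{Blo21} and Bernardy \cite{Ber25}; see also \cite[Sec.~17.3]{Del18}. Blohmann treats general relativity and, more generally, manifest symmetries, for which $L+\gamma$ is assumed to be invariant. Bernardy studies reduction for local homotopy momentum maps and finds one, by direct computation, for the non-manifest gauge symmetry of three-dimensional Chern-Simons theory. She also announces joint work with Blohmann, which we have not seen. For invariant lagrangians of a metric and tensor fields, an invariant boundary form was constructed by Iyer and Wald \cite{IW94}. That case of our existence statement therefore follows from \cite{IW94} and \cite{Blo21}.

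Several of our tools have well-known predecessors. Anderson constructed a horizontal homotopy for the variational bicomplex from a symmetric connection and used it to study natural variational problems \cite{And89}; see also \cite{And84,Sau24}. We give a separate construction, which includes the symmetry parameters and uses only the projective class of the connection. Horizontal exactness in the presence of arbitrary parameters and the method of descent are standard \cite{Wal90,BBH00,BB02}. The series in Thm.~\ref{thm:Main}(i) appears, with Anderson's homotopy, in the work of Schiavina and Schnitzer \cite{SS25}. Their conjecture on momentum maps in the BV formalism is a different statement, which we do not address. An obstruction in local Lie algebra cohomology analogous to ours occurs in the Noether theorem of Costello and Gwilliam \cite{CG21}. Lem.~\ref{lem:External} is a version of the classical fact that natural variational equations are divergence free, for which see \cite{AP12}.

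The examples of Sec.~\ref{sec:Limits} start from known failures of covariance. The usual presymplectic current of higher Chern-Simons terms is not covariant, and a covariant substitute was found in \cite{ALNR14}. The third order factor of the Paneitz operator is not conformally invariant \cite{ES85}. Poincar\'e-Cartan forms of order at least three involve a choice, such as that of a connection \cite{HK83,Kol84}. What we prove is that, in the theories considered, no other choice repairs these failures.

\subsection{Conventions}

We follow the notation of \cite{Blo21}. Spacetime is a second countable manifold $M$ of dimension $n \geq 1$, and $F \to M$ is a fibre bundle with local coordinates $(x^i,u^\alpha)$. Forms on $J^\infty F$ and differential operators have finite order. The space $\Omega^{p,q} = \Omega^{p,q}(J^\infty F)$ consists of the forms of vertical degree $p$ and horizontal degree $q$, and $\alpha^{p,q}$ denotes a component of $\alpha$. The total differential is $\Dtot = \delta + d$. A source form is a $(1,n)$-form $E_\alpha\, \delta u^\alpha \wedge dx^1 \wedge \ldots \wedge dx^n$. A boundary form of a lagrangian $L \in \Omega^{0,n}$ is a form $\gamma \in \Omega^{1,n-1}$ with $EL - \delta L = d\gamma$. Repeated indices are summed.

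\subsection{Brief review of homotopy momentum maps}

Let $\omega$ be a closed $(n+1)$-form on $J^\infty F$ and $\rho: \frakg \to \calX(J^\infty F)$ a homomorphism of Lie algebras. A \textbf{homotopy momentum map} is a morphism $\mu$ from $\frakg$ to Rogers' $L_\infty$-algebra $L_\infty(J^\infty F,\omega)$ such that $\Dtot\mu_1(a) = -\iota_{\rho(a)}\omega$. We will only use the following explicit description. Put
\begin{align*}
  \dg(a_1 \wedge \ldots \wedge a_k)
  &= \sum_{i<j} (-1)^{i+j} [a_i,a_j] \wedge a_1 \wedge \ldots \hat a_i \ldots \hat a_j \ldots \wedge a_k \,,\\
  (\iota^k\alpha)(a_1,\ldots,a_k) &= \iota_{\rho(a_1)} \cdots \iota_{\rho(a_k)}\alpha \,.
\end{align*}
By \cite[Prop.~3.8]{CFRZ16} or \cite[Prop.~2.5]{FLZ15}, a homotopy momentum map is the same thing as a family of linear maps $\mu_k: \wedge^k\frakg \to \Omega^{n-k}(J^\infty F)$, $1 \leq k \leq n$, such that
\begin{equation}
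\label{eq:HMM}
  \Dtot\mu_k + \mu_{k-1}\dg = (-1)^k \iota^k\omega
  \qquad (1 \leq k \leq n+1) \,,
\end{equation}
where $\mu_0 = \mu_{n+1} = 0$. A form $\alpha$ is \textbf{invariant} if $\Lie_{\rho(a)}\alpha = 0$ for all $a \in \frakg$. Applying $\Dtot$ to the case $k=1$ shows that $\omega$ must be invariant if it has a homotopy momentum map. For every invariant form $\alpha$, the Cartan calculus gives \cite[Lem.~2.3]{FLZ15}
\begin{equation}
\label{eq:Cartan}
  \Dtot(\iota^k\alpha) + (\iota^{k-1}\alpha)\dg = (-1)^k \iota^k(\Dtot\alpha)
  \qquad (k \geq 1) \,.
\end{equation}

\section{Local symmetries of lagrangian field theories}
\label{sec:Local}

We treat diffeomorphism and gauge symmetries together by letting the parameters be the sections of a Lie algebroid. We then define the cochains that depend locally on these parameters and state the geometric hypothesis of the main theorem.

\subsection{Local actions}

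Let $A \to M$ be a Lie algebroid with anchor $a \mapsto v_a$, and let $\frakg = \Gamma(M,A)$.

\begin{Definition}
A \textbf{local action} on $F$ is a homomorphism of Lie algebras $\frakg \to \calX(F)$, $a \mapsto Y_a$, such that $Y_a$ projects to $v_a$ and is a linear differential operator in $a$ whose coefficients are functions on $F$. The action is \textbf{external} if the anchor is non-zero on a dense subset of $M$.
\end{Definition}

We let $\rho(a)$ be the prolongation of $Y_a$ to $J^\infty F$. It is the sum $\rho(a) = \xi_a + \hat v_a$ of the prolongation of an evolutionary vector field and the horizontal lift of $v_a$. Its Lie derivative preserves the bidegree and commutes with $d$ and $\delta$.

\begin{Example}
\label{ex:Actions}
A natural bundle carries an external action with $A = TM$. For the bundle $\Lor$ of lorentzian metrics this is the action studied in \cite{Blo21}. A gauge-natural bundle of a principal $G$-bundle $P$, whose sections may comprise connections, coframes, spinors, and other matter fields, carries an external action with $A = TP/G$. Its restriction to the adjoint bundle is the action of gauge transformations, which has zero anchor.
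\end{Example}

\subsection{Local cochains}

Let $C^{k,p,q}$ be the space of alternating $k$-linear maps $c: \frakg^k \to \Omega^{p,q}$ that are multidifferential operators, with coefficients defined on some finite jet bundle. In particular $C^{0,p,q} = \Omega^{p,q}$. We call $c$ a \textbf{local cochain} of \textbf{weight} $k+p$. The Lie algebra acts by
\begin{equation*}
  (b \cdot c)(a_1,\ldots,a_k) = \Lie_{\rho(b)}\bigl(c(a_1,\ldots,a_k)\bigr)
  - \sum_i c(a_1,\ldots,[b,a_i],\ldots,a_k) \,,
\end{equation*}
so that the invariant cochains are the equivariant maps. This action commutes with $d$, $\delta$, and $c \mapsto c\dg$.

Let $\phi$ be a section of $F$ over an open set $U$, let $a_i \in \Gamma(U,A)$, and let $\eta_j \in \Gamma(U,\phi^*VF)$ be variations of $\phi$. We write
\begin{equation*}
  c(\phi;a;\eta) = (j^\infty\phi)^*\bigl(\iota_{\eta_p}\cdots\iota_{\eta_1} c(a_1,\ldots,a_k)\bigr) \in \Omega^q(U) \,,
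\end{equation*}
where $\iota_\eta$ sends $\delta u^\alpha_C$ to $\partial_C\eta^\alpha$ for every multi-index $C$. Every finite jet is the jet of a local section. Hence this identifies $C^{k,p,q}$ with the space of $q$-form valued differential expressions of finite order in $(\phi,a,\eta)$ that are multilinear and alternating in the $a_i$ and in the $\eta_j$. Since $\iota_\eta$ anticommutes with $d$, we have
\begin{equation}
\label{eq:dEval}
  (dc)(\phi;a;\eta) = (-1)^p\, d\bigl(c(\phi;a;\eta)\bigr) \,.
\end{equation}

Let $\calC^t$ be the sum of the spaces $C^{k,p,q}$ with $k \geq 1$ and $k+p+q = t$. It is a complex with differential
\begin{equation*}
  \calD c = \Dtot c + (-1)^{t-n} c\,\dg \qquad (c \in \calC^t) \,.
\end{equation*}
For an $(n+1)$-form $\omega$ and an $n$-form $\beta$ we put
\begin{equation*}
  \nu^\omega = \sum_{k \geq 1} (-1)^k \iota^k\omega \in \calC^{n+1} \,, \qquad
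  \mu^\beta = \sum_{k \geq 1} \iota^k\beta \in \calC^n \,.
\end{equation*}
If $\omega$ is closed and invariant, then $\nu^\omega$ is invariant, and $\calD\nu^\omega = 0$ by~\eqref{eq:Cartan}. If $\beta$ is invariant, the same equation gives $\calD\mu^\beta = \nu^{\Dtot\beta}$. Eq.~\eqref{eq:HMM} becomes $\calD\mu = \nu^\omega$.

\begin{Definition}
A \textbf{local homotopy momentum map} of $\omega$ is a cochain $\mu \in \calC^n$ with $\calD\mu = \nu^\omega$. Two such pairs $(\omega,\mu)$ and $(\omega',\mu')$ are \textbf{equivalent} if
\begin{equation*}
  \omega' - \omega = \Dtot\beta \,, \qquad \mu' - \mu = \mu^\beta + \calD\tau
\end{equation*}
for an invariant $n$-form $\beta$ and some $\tau \in \calC^{n-1}$.
\end{Definition}

\subsection{Invariant projective structures}

A projective structure on $M$ is a class of torsion free connections that have the same unparametrized geodesics. Projective structures are the sections of a natural affine bundle $\Proj \to M$. In a chart, each class contains a unique connection with trace free Christoffel symbols, and these symbols are fibre coordinates of $\Proj$.

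\begin{Definition}
A \textbf{field dependent projective structure} is a smooth map $\Pi: J^rF \to \Proj$ over $M$, for some $r$. It is \textbf{invariant} if it relates $\rho(a)$ to the natural lift of $v_a$ for all $a \in \frakg$.
\end{Definition}

We write $\Pi(\phi) = \Pi \circ j^r\phi$. A fixed connection on $M$ always provides some $\Pi$, which in general is not invariant.

\begin{Example}
\label{ex:Proj}
An invariant $\Pi$ exists if one of the fields is a metric of any signature, a coframe, or a linear connection on $TM$. We take the class of the Levi-Civita connection of the (induced) metric in the first two cases, and of the torsion free part of the connection in the third. An invariant $\Pi$ also exists if the anchor is zero, since any fixed projective structure will do, and if $n=1$, since then there is only one.
\end{Example}

\section{A projectively invariant horizontal homotopy}
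\label{sec:Homotopy}

The homotopy of the Poincar\'e lemma along the geodesics through a point does not depend on their parametrization. By duality it yields a homotopy for differential operators acting on functions. We transfer this to local cochains by multiplying their arguments with an auxiliary function.

\subsection{The radial homotopy}

Let $\Gamma$ be a torsion free connection and $x \in M$. Let $\kappa_t$ be multiplication by $t \in [0,1]$ in normal coordinates centred at $x$, and let $Z$ be the Euler vector field of these coordinates. On germs of forms at $x$ define
\begin{equation*}
  K_x\alpha = \int_0^1 \kappa_t^*(\iota_Z\alpha)\,\frac{dt}{t} \,.
\end{equation*}
Then $\iota_Z K_x = 0$, and $dK_x + K_x d = \id - \kappa_0^*$. Here $\kappa_0^*$ evaluates functions at $x$ and annihilates forms of positive degree.

\begin{Lemma}
\label{lem:Radial}
The operator $K_x$ depends only on the projective class of $\Gamma$. In any chart, the $r$-jet of $K_x\alpha$ at $x$ is a linear function of the $r$-jet of $\alpha$ at $x$, whose coefficients are universal polynomials in finitely many derivatives of the Christoffel symbols at $x$.
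\end{Lemma}
\begin{proof}
Let $\alpha$ have positive degree. The form $\beta = K_x\alpha$ satisfies
\begin{equation}
\label{eq:RadialChar}
  \iota_Z\beta = 0 \,, \qquad \iota_Z(d\beta - \alpha) = 0 \,, \qquad \kappa_0^*\beta = 0 \,,
\end{equation}
where the second equation holds because $d\beta - \alpha = -K_x d\alpha$. These conditions determine $\beta$. Indeed, the difference $\theta$ of two solutions has $\Lie_Z\theta = 0$, so that $\theta = \kappa_t^*\theta$ for $0<t\leq 1$, and $t \to 0$ gives $\theta = 0$. The conditions~\eqref{eq:RadialChar} involve only the point $x$ and the line spanned by $Z$ at each nearby point. These lines are the tangents of the geodesics through $x$, which proves the first claim.

In normal coordinates, $K_x$ maps a $j$-form $\alpha$, $j \geq 1$, with homogeneous polynomial coefficients of degree $l$ to $\iota_Z\alpha/(j+l)$, and it does not lower the order of vanishing at $x$. By the geodesic equation, the Taylor coefficients of the change to normal coordinates and of its inverse are universal polynomials in the derivatives of the Christoffel symbols at $x$. This proves the second claim.
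\end{proof}

\subsection{Differential operators on functions}

Let $\calP^q$ be the space of linear differential operators $P: C^\infty(U) \to \Omega^q(U)$ on an open set $U \subset M$, with differential $(dP)(f) = d(P(f))$. The formal adjoint $P^\dagger: \Omega^{n-q}(U) \to \Omega^n(U)$ is defined by
\begin{equation*}
  \int P(f) \wedge \alpha = \int f\, P^\dagger(\alpha)
\end{equation*}
for $f$ with compact support in an oriented chart. It does not depend on the orientation. The map $P \mapsto P^\dagger$ is a bijection onto the linear differential operators from $\Omega^{n-q}(U)$ to $\Omega^n(U)$, and Stokes' theorem gives
\begin{equation}
\label{eq:dAdjoint}
  (dP)^\dagger = (-1)^{q+1} P^\dagger \circ d \,.
\end{equation}
Given a projective structure on $U$, we define $H: \calP^q \to \calP^{q-1}$ by $H = 0$ for $q=0$, and otherwise by
\begin{equation*}
  (HP)^\dagger(\alpha)\big|_x = (-1)^q\, P^\dagger(K_x\alpha)\big|_x \,, \qquad \alpha \in \Omega^{n-q+1}(U) \,.
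\end{equation*}
By Lem.~\ref{lem:Radial}, $HP$ is a differential operator. In a chart, its coefficients are finite sums of derivatives of the coefficients of $P$, multiplied by universal polynomials in the derivatives of the trace free Christoffel symbols.

\begin{Lemma}
\label{lem:H}
For $q<n$ we have $dHP + HdP = P$. For $q = n$ we have $(dHP)(f) = P(f) - fP^\dagger(1)$.
\end{Lemma}
\begin{proof}
For $\alpha \in \Omega^{n-q}(U)$, Eq.~\eqref{eq:dAdjoint} gives
\begin{equation*}
  (dHP)^\dagger(\alpha)\big|_x = P^\dagger(K_x d\alpha)\big|_x \,, \qquad
  (HdP)^\dagger(\alpha)\big|_x = P^\dagger(dK_x\alpha)\big|_x \,.
\end{equation*}
Both sides of the first equation vanish if $q=0$, and both sides of the second if $q=n$. The sum is $P^\dagger(\alpha - \kappa_0^*\alpha)|_x$. For $q<n$ this is $P^\dagger(\alpha)|_x$. For $q=n$ it is the value at $x$ of $P^\dagger(\alpha) - \alpha P^\dagger(1)$, and the operator $\alpha \mapsto \alpha P^\dagger(1)$ is its own adjoint.
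\end{proof}

\subsection{The homotopy on local cochains}

Fix a field dependent projective structure $\Pi$. Let $c \in C^{k,p,q}$ have weight $w = k+p \geq 1$. For fixed $(\phi,a,\eta)$ we define $P_c \in \calP^q$ by
\begin{equation*}
  P_c(f) = \frac{d}{dt}\Big|_{t=0}
  c\bigl(\phi;\, e^{tf}a_1,\ldots,e^{tf}a_k;\, e^{tf}\eta_1,\ldots,e^{tf}\eta_p\bigr) \,.
\end{equation*}
Then $P_c(1) = w\, c(\phi;a;\eta)$. With $H$ formed from $\Pi(\phi)$, we set
\begin{equation*}
  (hc)(\phi;a;\eta) = \frac{(-1)^p}{w}\,(HP_c)(1) \,, \qquad
  (\calI c)(\phi;a;\eta) =
  \begin{cases}
    \frac{1}{w} P_c^\dagger(1) & q = n \,,\\
    0 & q < n \,.
  \end{cases}
\end{equation*}
These expressions are multilinear and alternating in the $a_i$ and in the $\eta_j$, because $P_c$ is. By the description of the coefficients of $HP$, they are differential expressions of finite order. So they define cochains $hc \in C^{k,p,q-1}$ and $\calI c \in C^{k,p,q}$.

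For $w=1$ and $q=n$, the operator $\calI$ integrates by parts until no derivatives act on the single argument. Hence $\calI c$ is then $C^\infty(M)$-linear in that argument. In particular, $\calI\delta L = EL$, and $\calI E = E$ for every source form $E$.

\begin{Proposition}
\label{prop:Homotopy}
On local cochains of positive weight we have
\begin{equation*}
  dh + hd = \id - \calI \,, \qquad \calI d = 0 \,.
\end{equation*}
The operator $\calI$ commutes with the action of $\frakg$. If $\Pi$ is invariant, so does $h$.
\end{Proposition}
\begin{proof}
By~\eqref{eq:dEval} we have $P_{dc} = (-1)^p dP_c$ and
\begin{equation*}
  (dhc + hdc)(\phi;a;\eta) = \tfrac{1}{w}\,(dHP_c + HdP_c)(1) \,.
\end{equation*}
The first identity now follows from Lem.~\ref{lem:H}. The second follows from~\eqref{eq:dAdjoint}, since $d1 = 0$.

Let $b \in \frakg$. The local flow of $Y_b$ consists of local automorphisms of $F$. The derivation $[b,\,\cdot\,]$ integrates to local vector bundle automorphisms of $A$. Both cover the flow of $v_b$. Near any given jet and for small times, they act on local cochains with infinitesimal generator $c \mapsto b \cdot c$. The definitions of $P_c$ and of the adjoint use only the multiplication of sections by functions and the integration of forms. So they are compatible with these flows, and $\calI$ commutes with them. The definition of $H$ uses in addition only the projective structure $\Pi(\phi)$. If $\Pi$ is invariant, the flows intertwine these projective structures, so $h$ commutes with them as well. Differentiating with respect to the flow parameter finishes the proof.
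\end{proof}

It follows that a $d$-closed cochain $c$ of positive weight is $d$-exact if and only if $\calI c = 0$, and that then $c = dhc$. In horizontal degree $0$ this means that $dc = 0$ implies $c=0$.

\subsection{Descent}

Consider either the complex $(\calC,\calD)$ or the complex of forms of vertical degree at least $1$ with differential $\Dtot$. In both cases the differential is a sum $d+s$, where $s$ preserves the horizontal degree and raises the weight by one. Therefore $s^2 = 0$ and $ds + sd = 0$. We denote the part of weight $w$ of an element $z$ by $z^{(w)}$.

\begin{Lemma}
\label{lem:Descent}
Let $z$ be a cocycle of total degree $t \leq n+1$ in one of these complexes. If $t = n+1$, assume that $\calI z^{(1)} = 0$. Let $y^{(1)}$ be any solution of $dy^{(1)} = z^{(1)}$, for instance $hz^{(1)}$, and put
\begin{equation}
\label{eq:Recursion}
  y^{(w)} = h\bigl(z^{(w)} - s\,y^{(w-1)}\bigr) \qquad (w \geq 2) \,.
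\end{equation}
Then $y = \sum_w y^{(w)}$ is a finite sum and $(d+s)y = z$. If $\Pi$ and $z$ are invariant, then $hz^{(1)}$ is invariant, and $y$ is invariant whenever $y^{(1)}$ is.
\end{Lemma}
\begin{proof}
The cocycle condition reads $dz^{(w)} + sz^{(w-1)} = 0$, where $z^{(0)} = 0$. The part $z^{(w)}$ has horizontal degree $t-w$. Thus $z^{(1)}$ is $d$-closed and annihilated by $\calI$, so $hz^{(1)}$ is a solution.

Put $y^{(0)} = 0$. Let $w \geq 2$ and assume that $dy^{(w-1)} + sy^{(w-2)} = z^{(w-1)}$. Then
\begin{equation*}
  d\bigl(z^{(w)} - sy^{(w-1)}\bigr) = -sz^{(w-1)} + s\,dy^{(w-1)} = -s^2y^{(w-2)} = 0 \,.
\end{equation*}
Since $t - w < n$, Prop.~\ref{prop:Homotopy} gives $dy^{(w)} = z^{(w)} - sy^{(w-1)}$. This completes the induction. For degree reasons $y^{(w)} = 0$ if $w \geq t$. The last claim holds because $s$ and $h$ commute with the action.
\end{proof}

\section{Existence and uniqueness of homotopy momentum maps}
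\label{sec:Main}

Throughout this section $F$ carries a local action. We first determine which closed forms have a local homotopy momentum map. Then we construct such a form from the field equations.

\subsection{The Noether identities}

For $E \in \Omega^{1,n}$, let $c_E \in C^{1,0,n}$ be the cochain $c_E(a) = \iota_{\xi_a}E$.

\begin{Definition}
The form $E$ satisfies the \textbf{Noether identities} if $\calI c_E = 0$. A \textbf{local Noether current} is a cochain $j \in C^{1,0,n-1}$ with $dj = c_E$.
\end{Definition}

By Prop.~\ref{prop:Homotopy}, the Noether identities hold if and only if there is a local Noether current. In general relativity they state that the Einstein tensor is divergence free.

\begin{Lemma}
\label{lem:External}
Let the action be external and let $\omega$ be an invariant closed $(n+1)$-form. Then $E = \omega^{1,n}$ satisfies the Noether identities.
\end{Lemma}
\begin{proof}
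Since $\omega$ is closed and invariant, $\iota_{\rho([a,b])}\omega = \Dtot\,\iota_{\rho(a)}\iota_{\rho(b)}\omega$. The component of bidegree $(0,n)$ is
\begin{equation*}
  c_E([a,b]) = d\bigl(\iota_{\rho(a)}\iota_{\rho(b)}\omega\bigr)^{0,n-1} \,.
\end{equation*}
The cochain $N = \calI c_E = c_E - dhc_E$ is $C^\infty(M)$-linear. Let $\phi$ be a section over an oriented chart $U$. If $a$ and $b$ have compact support in $U$, then $N(\phi;[a,b])$ is the differential of a form with compact support, so its integral vanishes.

Now let $a \in \frakg$, $f \in C^\infty(M)$, and $g \in C_c^\infty(U)$. The Leibniz rule gives $[ga,fga] = g^2 v_a(f)\,a$. Hence
\begin{equation*}
  \int_U g^2\, v_a(f)\, N(\phi;a) = 0 \,.
\end{equation*}
As $g$ is arbitrary, $v_a(f)\,N(\phi;a) = 0$. As $f$ is arbitrary, $N(\phi;a)$ vanishes wherever $v_a \neq 0$. At a point $x$ where the anchor is non-zero, the vectors outside its kernel span $A_x$. So $N(\phi;\,\cdot\,)$ vanishes on a dense subset of $U$, and therefore on $U$. Since $\phi$ is arbitrary, $N=0$.
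\end{proof}

\subsection{A criterion for closed forms}

\begin{Theorem}
\label{thm:Criterion}
Let $\omega$ be a closed $(n+1)$-form on $J^\infty F$.
\begin{itemize}
\item[(i)] The form $\omega$ has a local homotopy momentum map if and only if it is invariant and $\omega^{1,n}$ satisfies the Noether identities. For an external action, invariance alone is necessary and sufficient.
\item[(ii)] In that case, every local Noether current $j$ extends to a local homotopy momentum map $\mu$ with $\mu_1^{0,n-1} = -j$.
\item[(iii)] We have $H^t(\calC) = 0$ for $t \leq n$. In particular, two local homotopy momentum maps of $\omega$ differ by $\calD\tau$ for some $\tau \in \calC^{n-1}$.
\item[(iv)] Assume that there is an invariant $\Pi$. Then the map in (i) can be chosen equivariant. The same holds for the extension in (ii) if $j$ is equivariant, and for $\tau$ in (iii) if both maps are equivariant.
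\end{itemize}
\end{Theorem}
\begin{proof}
Put $E = \omega^{1,n}$. The part of $\nu^\omega$ of weight $1$ is $-c_E$. If $\calD\mu = \nu^\omega$, then $\omega$ is invariant, and the part of weight $1$ of this equation reads $d\mu_1^{0,n-1} = -c_E$. So the Noether identities hold.

Conversely, if $\omega$ is invariant and $\calI c_E = 0$, then $z = \nu^\omega$ satisfies the hypotheses of Lem.~\ref{lem:Descent}, and we may start the recursion with $y^{(1)} = -j$ for any local Noether current $j$. Together with Lem.~\ref{lem:External}, this proves (i) and (ii). Statement (iii) is Lem.~\ref{lem:Descent} for $t \leq n$, and (iv) is the last sentence of that lemma.
\end{proof}

\begin{Example}
For internal symmetries, invariance is not sufficient. Let the fields be $1$-forms $u$, on which $a \in C^\infty(M)$ acts by $u \mapsto u + da$. Let $J$ be a fixed $(n-1)$-form on $M$ and $L = u \wedge J$. The form $\omega = EL = \delta u \wedge J$ is closed and invariant. We have $c_{EL}(a) = da \wedge J$ and $\calI c_{EL}(a) = -a\,dJ$. So a local homotopy momentum map exists if and only if $J$ is closed.
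\end{Example}

\subsection{The homotopy momentum map of a covariant theory}

\begin{Definition}
A \textbf{Lepage extension} of a source form $E$ is a closed $(n+1)$-form $\omega$ with $\omega^{1,n} = E$.
\end{Definition}

For every boundary form, $EL + \delta\gamma = \Dtot(L+\gamma)$ is a Lepage extension of $EL$. By Lem.~\ref{lem:Descent} with $y^{(1)} = 0$, any other one is of the form $\Dtot(L+\gamma+\beta)$, where $\beta$ has vertical degree at least $2$. Its component of bidegree $(2,n-1)$ differs from $\delta\gamma$ by a $d$-exact term. So all Lepage extensions describe the same field equations and induce the same presymplectic form on every closed oriented hypersurface.

A source form $E$ is \textbf{locally variational} if $\calI\delta E = 0$. This is the Helmholtz condition. It holds for $E = EL$, since $\delta EL = -d\delta\gamma$.

\begin{Theorem}
\label{thm:Main}
Let $F$ carry a local action and an invariant field dependent projective structure. Let $E$ be an invariant, locally variational source form. If the action is not external, assume also that $E$ satisfies the Noether identities.
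\begin{itemize}
\item[(i)] The form
\begin{equation*}
  \omega = \sum_{l=0}^n (-h\delta)^l E
\end{equation*}
is an invariant Lepage extension of $E$.
\item[(ii)] It has the equivariant local homotopy momentum map
\begin{equation*}
  \mu = \sum_{l=0}^{n-1} (-hs)^l\, h\,\nu^\omega \,, \qquad s = \calD - d \,.
\end{equation*}
\item[(iii)] Every pair consisting of a Lepage extension of $E$ and a local homotopy momentum map of it is equivalent to $(\omega,\mu)$.
\item[(iv)] If $E = EL$ for an invariant lagrangian $L$, then $\gamma = h(EL - \delta L)$ is an invariant boundary form, and $(EL + \delta\gamma,\mu^{L+\gamma})$ is such a pair.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) Let $\omega_p = (-h\delta)^{p-1}E \in \Omega^{p,n+1-p}$. These forms are invariant by Prop.~\ref{prop:Homotopy}. We show by induction that $d\omega_{p+1} = -\delta\omega_p$ for $1 \leq p \leq n+1$. For $p=1$ this follows from $\calI\delta E = 0$. For $p \geq 2$, the form $\delta\omega_p$ has horizontal degree less than $n$ and satisfies
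\begin{equation*}
  d\delta\omega_p = -\delta d\omega_p = \delta\delta\omega_{p-1} = 0 \,.
\end{equation*}
Hence $\delta\omega_p = dh\delta\omega_p = -d\omega_{p+1}$. Since $\omega_{n+2} = 0$ for degree reasons, we obtain $\Dtot\omega = 0$.

(ii) The Noether identities hold by assumption or by Lem.~\ref{lem:External}. So Lem.~\ref{lem:Descent} applies to $z = \nu^\omega$. The stated formula is the solution of the recursion~\eqref{eq:Recursion} with $y^{(1)} = hz^{(1)}$.

(iii) Let $(\omega',\mu')$ be such a pair. Then $\omega'$ is invariant, so $\omega' - \omega$ is an invariant closed form of vertical degree at least $2$. By Lem.~\ref{lem:Descent} it equals $\Dtot\beta$ for an invariant form $\beta$. The cochain $\mu' - \mu - \mu^\beta \in \calC^n$ is a cocycle, and hence a coboundary by Thm.~\ref{thm:Criterion}(iii).

(iv) The form $EL - \delta L$ is invariant and annihilated by $\calI$. So $\gamma$ is invariant and $d\gamma = EL - \delta L$. It follows that $\calD\mu^{L+\gamma} = \nu^{\Dtot(L+\gamma)}$.
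\end{proof}

\begin{Corollary}
\label{cor:Covariant}
Let $F$ be a natural or gauge-natural bundle with the external action of Ex.~\ref{ex:Actions}. Let $L$ be a lagrangian of any order such that $EL$ is invariant. If one of the fields is a metric, a coframe, or a linear connection on $TM$, then $EL$ has a Lepage extension with an equivariant local homotopy momentum map, and this pair is unique up to equivalence. For arbitrary $F$, the same holds for the pullback of $L$ to $F \times_M \Proj$.
\end{Corollary}
\begin{proof}
The first claim follows from Thm.~\ref{thm:Main} and Ex.~\ref{ex:Proj}. On $F \times_M \Proj$, the second projection is an invariant $\Pi$, and the Euler-Lagrange form is the pullback of $EL$.
\end{proof}

The corollary covers higher curvature gravity, Einstein-Yang-Mills theory with matter, and Palatini-Cartan gravity with a non-degenerate coframe. It continues to apply when gauge, gravitational, or mixed Chern-Simons terms are added.

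\begin{Remark}
For general relativity, Thm.~\ref{thm:Main}(iii) shows that the pair constructed in \cite{Blo21} is the only local one up to equivalence. Its current is
\begin{equation*}
  j_v = 2G^{ab}v_a\,\iota_{\hat\partial_b}\vol_g + dQ_v \,,
\end{equation*}
where $G$ is the Einstein tensor and $Q_v$ the Komar form. According to \cite[Rmk.~4.3]{Blo21}, the second summand has to be kept. This is so for the formula $\mu = \mu^{L+\gamma}$, but by Thm.~\ref{thm:Criterion}(ii) it is not needed for the existence of a momentum map. Explicitly, $\mu' = \mu + \calD Q$ has the components
\begin{equation*}
  \mu'_1(v) = \mu_1(v) + \Dtot Q_v \,, \qquad
  \mu'_2(v,w) = \mu_2(v,w) + Q_{[v,w]} \,,
\end{equation*}
and $\mu'_k = \mu_k$ for $k \geq 3$. Its current is $C^\infty(M)$-linear in $v$ and vanishes on shell.
\end{Remark}

\section{The limits of the main theorem}
\label{sec:Limits}

In this section $F$ is a natural bundle and $\frakg = \calX(M)$. A form with a homotopy momentum map is invariant, whether or not the map is local. So we can rule out momentum maps by ruling out invariant forms. An invariant form is also invariant under vector fields defined only on an open subset of $M$, since near each point they agree with global ones.

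\subsection{Gravitational Chern-Simons theory}

Let $F = \Lor$ and $n = 4m-1$. The Christoffel symbols of the metric are functions on $J^\infty\Lor$. The matrix $\Theta = (\Gamma^a_{bc}\,dx^c)$ defines a connection on the pullback of $TM$, which is preserved by the lifts of local diffeomorphisms. Let $\mathbf{R} = \Dtot\Theta + \Theta \wedge \Theta$ be its curvature. Then
\begin{equation*}
  \chi = \operatorname{tr} \mathbf{R}^{2m}
\end{equation*}
is an invariant closed $(n+1)$-form. The corresponding form of a reference connection on $M$ vanishes for degree reasons, so the Chern-Simons transgression gives a primitive, $\chi = \Dtot\lambda$. The Chern-Simons lagrangian is $L_\CS = \lambda^{0,n}$. From $\chi^{1,n} = \delta L_\CS + d\lambda^{1,n-1}$ we get $EL_\CS = \calI\chi^{1,n}$, which is invariant. Hence Cor.~\ref{cor:Covariant} applies to $L_\CS + L_0$ for every invariant lagrangian $L_0$.

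\begin{Theorem}
\label{thm:CS}
Let $m \geq 2$ and $L = L_\CS + L_0$, where $L_0$ is invariant. If $\omega$ is an invariant Lepage extension of $EL$, then $\omega^{2m,2m} \neq 0$ and $\omega$ has no invariant primitive. In particular, there is no boundary form $\gamma$ for which $EL + \delta\gamma$ has a homotopy momentum map.
\end{Theorem}
\begin{proof}
The form $\omega - \chi - \Dtot L_0$ is closed and invariant, and $\calI$ annihilates its component of bidegree $(1,n)$. By Lem.~\ref{lem:Descent} it has an invariant primitive. So $\omega = \chi + \Dtot\beta$ for an invariant form $\beta$.

Choose a chart with coordinates $(x,y,z) \in \bbR^{2m} \times \bbR^2 \times \bbR^{2m-3}$. Let $g_0$ be the Minkowski metric of this chart with timelike coordinate $z^1$, and let $J$ be the rotation of the $y$-plane by $\pi/2$. For $c \in \bbR^{2m}$ put
\begin{equation*}
  \Phi_c(x,y,z) = \bigl(x,\, e^{(c \cdot x)J}y,\, z\bigr) \,, \qquad g_c = \Phi_c^*g_0 \,.
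\end{equation*}
The metric $g_c$ arises from $g_0$ by replacing $dy$ with $dy + (c_i\,dx^i)Jy$. So its coefficients do not depend on $x$. Consider the map
\begin{equation*}
  e: \bbR^{2m} \times \bbR^{2m} \longrightarrow J^\infty\Lor \,, \qquad
  e(x,c) = j^\infty_{(x,0,0)}\,g_c \,.
\end{equation*}
It intertwines the translations in $x$ with the lifts of the translations of the chart. The diffeomorphism $\Phi_{c'}$ fixes the points $(x,0,0)$ and pushes $g_c$ forward to $g_{c-c'}$. So $e$ also intertwines the translations in $c$ with lifts of flows of vector fields. It follows that the pullback by $e$ of an invariant form has constant coefficients. In particular, $e^*$ annihilates the differential of every invariant form, and $e^*\omega = e^*\chi$.

The connection matrix of $g_c$ is $(D\Phi_c)^{-1}d(D\Phi_c)$. Along $y=0$ the Jacobian $D\Phi_c$ is block diagonal with blocks $1$, $e^{(c \cdot x)J}$, $1$. Therefore $e^*\Theta = J\,c_i\,dx^i$ and $e^*\mathbf{R} = J\,dc_i \wedge dx^i$, so that
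\begin{equation*}
  e^*\omega = 2(-1)^m (dc_i \wedge dx^i)^{2m} \neq 0 \,.
\end{equation*}
Thus $\omega$ has no invariant primitive. The map $e$ sends the $2m$ vectors $\partial/\partial c_i$ to vertical vectors and the $2m$ vectors $\partial/\partial x^i$ to horizontal ones. Hence $e^*\omega = e^*\omega^{2m,2m}$, and $\omega^{2m,2m} \neq 0$. Finally, $EL + \delta\gamma$ has no component of vertical degree $2m > 2$, so it cannot be invariant.
\end{proof}

\subsection{Theories without a homotopy momentum map}

Let $\phi$ be a section of $F$ over an open set $U$. Let $\frakh$ be the Lie algebra of vector fields on $U$ that preserve $\phi$. It acts on the variations of $\phi$. We denote by $E'$ the linearization at $\phi$ of the coefficients of a source form $E$ in local coordinates, and by $\langle\,\cdot\,,\,\cdot\,\rangle$ their $n$-form valued pairing with variations.

\begin{Lemma}
\label{lem:Green}
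Assume that $E$ has an invariant Lepage extension. Let $\eta_0$ be a variation of $\phi$ that is annihilated by $\frakh$. Then there is an $\frakh$-equivariant linear differential operator $B: \Gamma(U,\phi^*VF) \to \Omega^{n-1}(U)$ such that
\begin{equation*}
  dB(\eta) = \langle E'\eta,\eta_0\rangle - \langle E'\eta_0,\eta\rangle \,.
\end{equation*}
\end{Lemma}
\begin{proof}
Let $\omega$ be the extension and put $B(\eta) = \omega^{2,n-1}(\phi;\eta_0,\eta)$. This is equivariant because $\omega^{2,n-1}$, $\phi$, and $\eta_0$ are preserved by $\frakh$. Since $\omega$ is closed, $d\omega^{2,n-1} = -\delta E$. By~\eqref{eq:dEval} we get $dB(\eta) = -(\delta E)(\phi;\eta_0,\eta)$, which is the stated expression.
\end{proof}

Let $M$ be oriented and $n = 2m \geq 4$. By \cite{GJMS92}, for metrics $g$ of any signature there is a natural differential operator $P_g$ on functions which satisfies $P_{e^{2f}g} = e^{-nf}P_g$ and equals $\Box^m$ for a flat metric. For $n=4$ it is the Paneitz operator. Therefore
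\begin{equation}
\label{eq:Paneitz}
  L = \tfrac{1}{2}\, u\,(P_g u)\,\vol_g
\end{equation}
is an invariant lagrangian for a lorentzian conformal structure $[g]$ and a scalar field $u$.

\begin{Theorem}
\label{thm:Paneitz}
In every even dimension $n \geq 4$, the Euler-Lagrange form of~\eqref{eq:Paneitz} has no invariant Lepage extension. Hence none of its Lepage extensions has a homotopy momentum map.
\end{Theorem}
\begin{proof}
Assume that there is an invariant one. In a chart $U \cong \bbR^n$ with Minkowski metric $g_0$ and volume form $\vol$, take $\phi = ([g_0],0)$. Then $\frakh$ is the Lie algebra of conformal Killing fields. For the conformal structure $[g_0]$, the coefficient of $\delta u$ in $EL$ is $\Box^m u$. We apply Lem.~\ref{lem:Green} to $\eta_0 = (0,1)$ and restrict $B$ to the variations $(0,\psi)$. This gives a conformally equivariant differential operator $B: C^\infty(U) \to \Omega^{n-1}(U)$ with $dB(\psi) = (\Box^m\psi)\,\vol$.

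By translation invariance, $B(\psi) = (b^i(\partial)\psi)\,\iota_{\partial_i}\vol$ for a polynomial map $\zeta \mapsto b(\zeta)$ from covectors to vectors. This map is equivariant under the Lorentz algebra. If $\zeta$ is not null, the only vectors fixed by its stabilizer are the multiples of the dual vector $(\zeta^i)$. So $b(\zeta)$ is such a multiple. Since $\zeta_i b^i(\zeta) = |\zeta|^{2m}$, where $|\cdot|^2$ is the Minkowski square, we conclude that
\begin{equation*}
  B(\psi) = (\partial^i\Box^{m-1}\psi)\,\iota_{\partial_i}\vol \,.
\end{equation*}
Let $x^1$ be a spacelike coordinate. Consider the conformal Killing field $v = 2x^1x^i\partial_i - |x|^2\partial_1$ and the polynomial $\psi = |x|^{2m-2}$. The function $\Box^{m-1}\psi$ is constant, so $B(\psi) = 0$. On the other hand,
\begin{equation*}
  v(\psi) = (2m-2)\,x^1|x|^{2m-2} \,, \qquad
  \Box\bigl(x^1|x|^{2l}\bigr) = 2l(2l+n)\,x^1|x|^{2l-2} \,.
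\end{equation*}
Since $m \geq 2$, it follows that $\Box^{m-1}v(\psi)$ is a non-zero multiple of $x^1$. Hence $B(v(\psi)) \neq 0 = \Lie_v B(\psi)$, which contradicts equivariance.
\end{proof}

Our last example exists in every dimension $n \geq 2$. Its fields are a function $u$ and a linear differential operator $Q: C^\infty(M) \to \Omega^n(M)$ of order at most $3$. They are the sections of a natural vector bundle, on which
\begin{equation}
\label{eq:ThirdOrder}
  L = Q(u)
\end{equation}
is an invariant lagrangian of third order.

\begin{Theorem}
\label{thm:ThirdOrder}
In every dimension $n \geq 2$, the Euler-Lagrange form of~\eqref{eq:ThirdOrder} has no invariant Lepage extension. Hence none of its Lepage extensions has a homotopy momentum map.
\end{Theorem}
\begin{proof}
Assume that there is an invariant one. The value of $EL$ at $(u,Q)$ on a variation $(u',Q')$ is $u'Q^\dagger(1) + Q'(u)$. In a chart $U \cong \bbR^n$ take $\phi = (0,0)$ and $\eta_0 = (-1,0)$. Then $\frakh = \calX(U)$. We restrict the operator of Lem.~\ref{lem:Green} to the variations $(0,Q)$. This gives an $\calX(U)$-equivariant linear differential operator $B$ with $dB(Q) = Q(1) - Q^\dagger(1)$. Write
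\begin{equation*}
  Q = \bigl(Q^{ijk}\partial_i\partial_j\partial_k + Q^{ij}\partial_i\partial_j + Q^i\partial_i + Q^0\bigr)\,\vol
\end{equation*}
with symmetric coefficients, where $\vol$ is the coordinate volume form. Then
\begin{equation}
\label{eq:dB}
  dB(Q) = \bigl(\partial_i\partial_j\partial_k Q^{ijk} - \partial_i\partial_j Q^{ij} + \partial_i Q^i\bigr)\,\vol \,.
\end{equation}
By translation invariance, $B$ has constant coefficients. Let $V = \bbR^n$. The part of $B$ that acts on the $l$-th derivatives of the coefficient with $r$ indices is a $\mathfrak{gl}(V)$-equivariant map $S^lV^* \otimes S^rV \to V$. The centre of $\mathfrak{gl}(V)$ forces such a map to vanish unless $l = r-1$. In that case it is a multiple of the contraction, by the first fundamental theorem of invariant theory. The multiples are fixed by~\eqref{eq:dB}, so
\begin{equation*}
  B(Q) = \bigl(\partial_j\partial_k Q^{ijk} - \partial_j Q^{ij} + Q^i\bigr)\,\iota_{\partial_i}\vol \,.
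\end{equation*}
For $Q = \partial_1^3\,\vol$ we have $B(Q) = 0$. The vector field $v = (x^1)^3\partial_2$ preserves $\vol$, so it acts on $Q$ by
\begin{equation*}
  v \cdot Q = [v,\partial_1^3]\,\vol
  = -\bigl(9(x^1)^2\partial_1^2\partial_2 + 18x^1\partial_1\partial_2 + 6\partial_2\bigr)\,\vol \,.
\end{equation*}
Up to permutations of indices, the non-zero coefficients of this operator are $-3(x^1)^2$, $-9x^1$, and $-6$, with indices $112$, $12$, and $2$. Therefore
\begin{equation*}
  B(v \cdot Q) = (-6+9-6)\,\iota_{\partial_2}\vol \neq 0 = \Lie_v B(Q) \,,
\end{equation*}
which contradicts equivariance.
\end{proof}

\begin{Remark}
The bound $n \geq 2$ is optimal, since for $n=1$ an invariant $\Pi$ always exists. By Cor.~\ref{cor:Covariant}, the theories~\eqref{eq:Paneitz} and~\eqref{eq:ThirdOrder} acquire a homotopy momentum map when a projective structure is adjoined as a field that does not enter the lagrangian.
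\end{Remark}

\end{document}
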